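\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,stmaryrd,enumerate}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Lab}{\mathrm{Lab}}
\newcommand{\wgt}{\mathrm{wgt}}
\newcommand{\MSO}{\mathrm{MSO}(\K)}
\newcommand{\aU}{\mathrm{aUMSO}(\K)}
\newcommand{\wU}{\mathrm{wUMSO}(\K)}
\newcommand{\sR}{\mathrm{sRMSO}(\K)}
\newcommand{\swR}{\mathrm{swRMSO}(\K)}
\newcommand{\sRE}{\mathrm{sREMSO}(\K)}
\newcommand{\sRFO}{\mathrm{sRFO}(\K)}
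\newcommand{\dcall}{\delta_{\mathrm{call}}}
\newcommand{\dint}{\delta_{\mathrm{int}}}
\newcommand{\dret}{\delta_{\mathrm{ret}}}

\begin{document}

\title{Weighted Logics for Nested Words and Functions of Finite Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mathissen proved that, over a commutative semiring, weighted nested word
automata are as expressive as restricted weighted monadic second-order
logic, and that the restrictions can be relaxed under local finiteness
assumptions. We give a short proof of all parts of this theorem from the
definitions. It rests on one counting argument: summation in a finite
commutative monoid preserves finiteness of the Myhill--Nerode index. The
translation of a formula builds a single automaton. It uses neither
determinization nor closure properties of automata, and it does not assume
the unweighted theorem of Alur and Madhusudan.
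\end{abstract}

\maketitle

\section{Introduction}

Automatic verification relies on translating logical specifications into
automata. For a recursive program, a specification must be able to relate
each procedure call to its return. The nested words of Alur and
Madhusudan~\cite{AM} record this relation, and their automata accept exactly
the properties expressible in monadic second-order logic. To speak also
about costs or probabilities, one can use the weighted logics of Droste and
Gastin~\cite{DG,DGhb}. Mathissen~\cite[Theorem~3.6]{Mat} characterized
weighted nested word automata by such logics. His theorem has three parts,
for arbitrary, additively locally finite and locally finite commutative
semirings.

This paper has two aims: 1.~to prove that theorem without appeal to any
earlier result on automata or logic, and 2.~to obtain its three parts from
the same argument.

Mathissen's proof embeds nested words into alternating texts. It transports
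formulae along definable transductions, simulates two automaton models by
each other, and then invokes the corresponding theorem for texts
(see~\cite{MatT}). The result was extended to strong bimonoids by Droste and
Pibaljommee~\cite{DP} and to infinite nested words by Droste and
D\"uck~\cite{DD}. The direct method, which goes back to~\cite{DG} and is
followed for nested words in~\cite{DD}, attaches an automaton to every
subformula; see also the survey~\cite{GM}. It starts from the unweighted
theorem, which depends on determinization. It then needs constructions on
weighted automata for sums, products, projections and universal
quantification, and further arguments to exploit local finiteness.

We postpone automata until the last step. A function on nested words has
\emph{finite index} if only finitely many words can be told apart by placing
them in a context and evaluating the function. Lemma~\ref{lem:quant} shows,
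in a few lines, that this property survives quantification in any finite
commutative monoid. The monoid $(\{0,1\},\max)$ takes care of classical
logic. The additive and multiplicative monoids of the semiring take care of
the two local finiteness assumptions. All remaining operations are moved
into one outer sum by the distributive law, and an automaton is read off
from that sum.

The ingredients have a history, and our contribution is to combine them so
that nothing else is needed. The congruence we use and its connection with
deterministic automata are due, for languages, to Alur, Kumar, Madhusudan
and Viswanathan~\cite{AKMV}. Bounding a Myhill--Nerode index by induction on
a formula is a known technique for graphs and hypergraphs~\cite{DF,FMM},
close to Feferman--Vaught decomposition and connection
matrices~\cite{KM,DPaul}. Recognizers for quantifiers that count in a finite
semiring appear in~\cite{GPR}. Our outer sum is a form of the definable
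polynomials of Courcelle, Makowsky and Rotics~\cite{CMR}. The closest earlier
argument is that of Labai and Makowsky~\cite{LM}, who translate restricted
weighted logic on ordinary words into such polynomials. They then reach
automata through a bilinear decomposition theorem and Jacob's theorem on
stable semimodules, neither of which is required here. Finally, our
translation of automata into formulae is the usual description of runs, as
in~\cite{DG}.

Section~\ref{sec:nw} recalls the automata. Section~\ref{sec:logic} recalls
the logics and states the theorem. Section~\ref{sec:index} contains the
counting argument, and Section~\ref{sec:trans} gives the two translations
and concludes the proof.

\section{Nested Words and Weighted Automata}\label{sec:nw}

Fix a finite non-empty alphabet $\Delta$. A \emph{nested word} is a pair
$(a_1\dots a_n,\nu)$, where $n\ge1$, $a_i\in\Delta$, and $\nu$ is a set of
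\emph{arches} $(i,j)$ with $1\le i<j\le n$, no two of which share an endpoint
or cross. The left end of an arch is a \emph{call}, its right end is a
\emph{return}, and all other positions are \emph{internal}. Let $\NW(\Delta)$
be the set of nested words. Writing a letter $a$ as $\langle a$ at a call and
as $a\rangle$ at a return, we identify nested words with well-bracketed
strings.

Throughout, $(\K,+,\cdot,0,1)$ is a commutative semiring with $0\ne1$. It is
\emph{additively locally finite} if every finite subset generates a finite
submonoid of $(\K,+,0)$, and \emph{locally finite} if every finite subset
generates a finite subsemiring.

\begin{definition}[\cite{Mat}]
A \emph{weighted nested word automaton} $\A$ consists of a finite non-empty
set $Q$ of states and functions
\[
\iota,\kappa\colon Q\to\K,\qquad
\dcall,\dint\colon Q\times\Delta\times Q\to\K,\qquad
\dret\colon Q\times Q\times\Delta\times Q\to\K .
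\]
\end{definition}

A \emph{run} on $w=(a_1\dots a_n,\nu)$ is any sequence
$r=(q_0,\dots,q_n)$ of states. Put
\[
\wgt(r,j)=\begin{cases}
\dcall(q_{j-1},a_j,q_j)&\text{if $j$ is a call,}\\
\dint(q_{j-1},a_j,q_j)&\text{if $j$ is internal,}\\
\dret(q_{j-1},q_{i-1},a_j,q_j)&\text{if $(i,j)\in\nu$.}
\end{cases}
\]
In the last case we call $q_{i-1}$ the \emph{look-back state}. The
\emph{behavior} of $\A$ is given by
\[
\|\A\|(w)=\sum_{r}\iota(q_0)\cdot\Bigl(\prod_{j=1}^n\wgt(r,j)\Bigr)
\cdot\kappa(q_n).
\]
A \emph{series} is a function $\NW(\Delta)\to\K$. It is \emph{regular} if it
is the behavior of some automaton.

\section{Weighted Logics}\label{sec:logic}

Let $\Var$ consist of infinitely many first-order variables $x,y,\dots$ and
infinitely many set variables $X,Y,\dots$. The letter $Z$ stands for a
variable of either sort. The \emph{atoms} are $\Lab_a(x)$ for $a\in\Delta$,
$x=y$, $x\le y$, $\nu(x,y)$ and $x\in X$. \emph{Classical formulae} are built
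from atoms by $\neg$, $\vee$ and $\exists Z$, with the usual abbreviations.
The formulae of $\MSO$ are built from atoms, negated atoms and constants
$k\in\K$ by $\vee$, $\wedge$, $\exists Z$ and $\forall Z$.

We store assignments in the letters. A \emph{marked word} is a nested word
$u$ over $\Delta\times\Pow(\Var)$, where we now also allow the empty word
$\varepsilon$. Let $u(Z)$ be the set of positions marked with $Z$, and let
$u[Z\to T]$ result from changing this set to $T$. Elements of $\NW(\Delta)$
are regarded as marked words without marks.

We do not require $u(x)$ to be a singleton. An atom is \emph{true} in $u$ if
it has witnesses: $\Lab_a(x)$ is true if some position in $u(x)$ carries $a$,
and $\nu(x,y)$ is true if $(i,j)\in\nu$ for some $i\in u(x)$ and $j\in u(y)$.
The atoms $x=y$ and $x\le y$ are read in the same way, and $x\in X$ is true
if $u(x)$ meets $u(X)$. In quantifiers, however, $x$ ranges over singletons,
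while $X$ ranges over all sets of positions. This defines truth of classical
formulae in all marked words. We write $\chi(P)\in\{0,1\}$ for the truth
value of a statement $P$.

The weighted semantics $\sem{\varphi}$ maps marked words to $\K$. A constant
denotes itself, an atom or negated atom denotes its truth value, and
\begin{align*}
\sem{\varphi\vee\psi}&=\sem{\varphi}+\sem{\psi},&
\sem{\exists Z.\varphi}(u)&=\sum\nolimits_T\sem{\varphi}(u[Z\to T]),\\
\sem{\varphi\wedge\psi}&=\sem{\varphi}\cdot\sem{\psi},&
\sem{\forall Z.\varphi}(u)&=\prod\nolimits_T\sem{\varphi}(u[Z\to T]),
\end{align*}
where $T$ runs through the range of $Z$. On non-empty words in which the free
first-order variables mark singletons, this is the semantics of~\cite{Mat}.
In particular, a sentence \emph{defines} the same series on $\NW(\Delta)$ as
it does there.

Following~\cite{DGhb,Mat}, associate weighted formulae $\alpha^+$ and
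$\alpha^-$ with each classical formula $\alpha$. For an atom, put
$\alpha^+=\alpha$ and $\alpha^-=\neg\alpha$. Further, put
$(\neg\alpha)^\pm=\alpha^\mp$ and
\begin{align*}
(\alpha\vee\beta)^+&=\alpha^+\vee(\alpha^-\wedge\beta^+),&
(\alpha\vee\beta)^-&=\alpha^-\wedge\beta^-,\\
(\exists Z.\alpha(Z))^+&=\exists Z.\bigl(\alpha(Z)^+\wedge
   \forall Z'.(Z'<Z\wedge\alpha(Z'))^-\bigr),&
(\exists Z.\alpha)^-&=\forall Z.\alpha^- .
\end{align*}
Here $Z'$ is a fresh variable of the sort of $Z$, and $<$ is the order of
positions or the (first-order definable) lexicographic order of sets. The
formulae $\alpha^\pm$ are called \emph{syntactically unambiguous}. For all
marked words $u$,
\begin{equation}\label{eq:unamb}
\sem{\alpha^+}(u)=\chi(u\models\alpha),\qquad
\sem{\alpha^-}(u)=\chi(u\not\models\alpha).
\end{equation}
This follows by induction along the definition: the two summands for a
disjunction exclude each other, and in the sum for $\exists Z$ only the least
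witness contributes. Note also that if $\psi$ is syntactically unambiguous,
then so is $\forall X.\psi$, because $\alpha^+=(\neg\alpha)^-$ and
$\forall X.\alpha^-=(\exists X.\alpha)^-$.

\begin{definition}[\cite{Mat}]
Let $\aU$ be the closure of the constants and the syntactically unambiguous
formulae under $\vee$ and $\wedge$. Let $\wU$ be their closure under $\vee$,
$\wedge$ and $\exists Z$.

A formula lies in $\sR$ if $\psi$ is syntactically unambiguous for each of its
subformulae $\forall X.\psi$, and $\psi\in\aU$ for each of its subformulae
$\forall x.\psi$. Replacing $\aU$ by $\wU$ defines $\swR$.

The formulae of $\sR$ without set quantifiers form $\sRFO$. Prefixing these by
existential set quantifiers gives $\sRE$.
\end{definition}

Thus $\sRE\subseteq\sR\subseteq\swR\subseteq\MSO$. Every universal quantifier
in $\alpha^+$ is applied to some $\beta^-$, so $\alpha^+\in\sRFO$ whenever
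$\alpha$ is first-order. We can now state the result to be proved.

\begin{theorem}[Mathissen {\cite[Theorem~3.6]{Mat}}]\label{thm:main}
For a commutative semiring $\K$ and a series $S\colon\NW(\Delta)\to\K$, the
following are equivalent: $S$ is regular; $S$ is $\sRE$-definable; $S$ is
$\sR$-definable. They are also equivalent to $\swR$-definability if $\K$ is
additively locally finite, and to $\MSO$-definability if $\K$ is locally
finite.
\end{theorem}

The proof is completed at the end of Section~\ref{sec:trans}.

\section{Functions of Finite Index}\label{sec:index}

From now on a \emph{function} is a map defined on marked words that ignores
the marks of all but finitely many variables. The semantics of a formula is
such a map, and so is every map constructed below.

A \emph{context} is a pair $(s,t)$ of strings such that $st$ is a marked
word; $s$ and $t$ themselves need not be well-bracketed. For every marked
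word $u$, the string $sut$ is again a marked word, and none of its arches
joins a position of $u$ to a position outside $u$.

\begin{definition}
The \emph{row} of a function $f$ at $u$ is the map $f_u\colon(s,t)\mapsto
f(sut)$ on contexts. We say that $f$ has \emph{finite index} if it has only
finitely many distinct rows.
\end{definition}

Such a function has finitely many values, since
$f(u)=f_u(\varepsilon,\varepsilon)$.

\begin{lemma}\label{lem:basic}
Constant functions, the truth values of atoms, and the functions
$\chi(|u(Z)|=0)$ and $\chi(|u(Z)|=1)$ have finite index. If
$f^1,\dots,f^m$ have finite index, then so does every pointwise combination
$u\mapsto H(f^1(u),\dots,f^m(u))$.
\end{lemma}

\begin{proof}
Consider an atom with two variables $Z,Z'$, and a possible pair of witnesses
in $sut$. If both lie outside $u$, then their relation does not depend on
$u$. If exactly one lies in $u$, then they are neither equal nor joined by an
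arch, and their order depends only on whether the outer one lies in $s$ or in
$t$. Hence the row at $u$ is determined by the truth value of the atom in $u$
and by which of $u(Z)$, $u(Z')$ are empty.

The row of $\Lab_a(x)$ at $u$ is determined by its truth value in $u$, and
the rows of the two cardinality tests are determined by $\min(|u(Z)|,2)$. A
constant has one row. The row of a pointwise combination at $u$ is determined
by $f^1_u,\dots,f^m_u$.
\end{proof}

The next lemma is the heart of the proof. We write the monoid additively, but
we will also apply the lemma to multiplicative monoids.

\begin{lemma}\label{lem:quant}
Let $f$ have finite index and take values in a finite commutative monoid
$(M,+,0)$. Then
\[
g(u)=\sum\nolimits_T f(u[Z\to T])
\]
has finite index, whether $T$ runs through all sets of positions or through
all singletons.
\end{lemma}

\begin{proof}
For singletons, redefine $f(u)$ to be $0$ whenever $|u(Z)|\neq1$. This
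preserves finite index by Lemma~\ref{lem:basic}. So we may assume that $T$
runs through all sets.

To choose the $Z$-marks of $sut$ is to choose those of $u$ and,
independently, those of $(s,t)$. Therefore
\[
g_u(s,t)=\sum_{(s',t')}h_u(s',t'),\qquad\text{where}\quad
h_u=\sum_{u'}f_{u'},
\]
and where $(s',t')$ and $u'$ run through all ways of re-marking $Z$ in
$(s,t)$ and in $u$, respectively. Thus $h_u$ determines $g_u$.

Let $r_1,\dots,r_N$ be the rows of $f$. Partition the contexts according to
the tuple $(r_1(s,t),\dots,r_N(s,t))\in M^N$. Each $h_u$ is a sum of rows of
$f$, so it is constant on every block. Hence there are at most $|M|^{|M|^N}$
different maps $h_u$.
\end{proof}

\begin{proposition}\label{prop:index}
The function $\sem{\varphi}$ has finite index in each of the following cases:
\begin{enumerate}[\upshape(a)]
\item $\varphi\in\aU$;
\item $\varphi\in\wU$ and $\K$ is additively locally finite;
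\item $\varphi\in\MSO$ and $\K$ is locally finite.
\end{enumerate}
\end{proposition}

\begin{proof}
The truth value of a classical formula has finite index, by induction: use
Lemma~\ref{lem:basic} for atoms and connectives, and Lemma~\ref{lem:quant}
with $M=(\{0,1\},\max,0)$ for quantifiers. By~\eqref{eq:unamb}, this settles
all syntactically unambiguous formulae, including atoms and negated atoms.

Now follow the construction of $\varphi$ in the respective class. Constants,
$\vee$ and $\wedge$ are covered by Lemma~\ref{lem:basic}, which proves~(a).
For $\exists Z.\psi$ in (b) and (c), apply Lemma~\ref{lem:quant} to the
submonoid of $(\K,+,0)$ generated by the finitely many values of
$\sem{\psi}$. For $\forall Z.\psi$ in (c), apply it to the submonoid of
$(\K,\cdot,1)$ generated by these values. In each case the assumption on $\K$
makes the monoid finite.
\end{proof}

\begin{example}
Over the natural numbers, $\sem{\exists x.1}$ is the length of a word and has
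infinite index. Over $\mathbb{Z}/2\mathbb{Z}$ the same formula has two rows.
So for general semirings we need sums that may leave the class of functions
of finite index. These are the subject of the next section.
\end{example}

\section{Translating Formulae into Automata and Back}\label{sec:trans}

Let $W$ be a finite set of variables, each $Z\in W$ being equipped with a
weight $k_Z\in\K$. Write $v\sim_W u$ if $v$ arises from $u$ by re-marking the
variables of $W$ with arbitrary sets of positions. For a $\K$-valued function
$f$ define
\[
(\Sigma_Wf)(u)=\sum_{v\sim_W u}f(v)\prod_{Z\in W}k_Z^{\,|v(Z)|},
\]
with $k^0=1$ for all $k\in\K$. We call $\Sigma_Wf$ a \emph{normal form} if $f$
has finite index. The variables of $W$ are bound in this expression and may
be exchanged for fresh ones. Such an exchange only permutes letters, so it
preserves finite index.

\begin{proposition}\label{prop:nf}
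The function $\sem{\varphi}$ has a normal form in each of the following cases:
\begin{enumerate}[\upshape(a)]
\item $\varphi\in\sR$;
\item $\varphi\in\swR$ and $\K$ is additively locally finite;
\item $\varphi\in\MSO$ and $\K$ is locally finite.
\end{enumerate}
\end{proposition}

\begin{proof}
A function of finite index is a normal form with $W=\emptyset$. So (c) follows
from Proposition~\ref{prop:index}(c). For (a) and (b) we use induction on
$\varphi$. Constants, atoms, negated atoms and the permitted formulae
$\forall X.\psi$ belong to $\aU$, and thus have finite index. Three cases
remain. In the first two, the new functions have finite index by
Lemma~\ref{lem:basic}.

\emph{Conjunction and disjunction.} Take normal forms $\Sigma_Wf$ and
$\Sigma_{W'}f'$. After renaming, $W$ and $W'$ are disjoint, $f$ ignores $W'$,
and $f'$ ignores $W$. Let $e_W(v)=\chi(v(Z)=\emptyset\text{ for all }Z\in W)$.
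Then
\[
\Sigma_Wf\cdot\Sigma_{W'}f'=\Sigma_{W\cup W'}(f\cdot f'),\qquad
\Sigma_Wf+\Sigma_{W'}f'=\Sigma_{W\cup W'}(f\cdot e_{W'}+f'\cdot e_W).
\]

\emph{Existential quantification.} Let $\sem{\psi}=\Sigma_Wf$, where we may
assume $Z\notin W$. Give $Z$ the weight $1$. If $Z$ is a set variable, then
$\sem{\exists Z.\psi}=\Sigma_{W\cup\{Z\}}f$. If $Z$ is first-order, the same
holds after multiplying $f(v)$ by $\chi(|v(Z)|=1)$.

\emph{Universal first-order quantification.} Let $\varphi=\forall x.\psi$. By
Proposition~\ref{prop:index}(a) or (b), $g=\sem{\psi}$ has finite index. Let
$D\subseteq\K$ be a finite set containing its values. Let $W$ consist of one
fresh set variable $Y_d$ of weight $d$ for each $d\in D$, and put
\[
p(v)=\chi\bigl(\text{for all $d\in D$: }\ v\models x\in Y_d\iff g(v)=d\bigr),
\qquad f(v)=\prod\nolimits_i p(v[x\to\{i\}]),
\]
where $i$ runs through the positions of $v$. The function $p$ has finite index
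by Lemma~\ref{lem:basic}. Hence so does $f$, by Lemma~\ref{lem:quant} with
$M=(\{0,1\},\cdot,1)$. Since $g$ ignores $W$, exactly one $v\sim_Wu$ has
$f(v)=1$, namely the one with $v(Y_d)=\{i\mid g(u[x\to\{i\}])=d\}$ for all
$d$. For this $v$,
\[
(\Sigma_Wf)(u)=\prod_{d\in D}d^{\,|v(Y_d)|}
=\prod\nolimits_i g(u[x\to\{i\}])=\sem{\forall x.\psi}(u).\qedhere
\]
\end{proof}

We come to the only construction of an automaton in this paper.

\begin{proposition}\label{prop:aut}
The restriction of a normal form $\Sigma_Wf$ to $\NW(\Delta)$ is regular.
\end{proposition}

\begin{proof}
Consider marked words over the finite alphabet $\Gamma=\Delta\times\Pow(W)$.
Abbreviate the row $f_u$ by $\overline u$, and let $R$ be the finite set of
rows of these words. The row $\overline u$ determines $f(u)$. If a marked word
occurs as a factor of another one, then replacing it by a word with the same
row does not change the row of the whole, since a context around the whole
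word gives a context around the factor. In particular, for $a,b\in\Gamma$, the
rows of $ua$ and of $u\,\langle b\,v\,a\rangle$ depend on $u,v$ only through
$\overline u,\overline v$.

Let $Q=R\times\Gamma$, fix any $b_0\in\Gamma$, and put
$q_0=(\overline\varepsilon,b_0)$. The following deterministic moves on a
letter $a\in\Gamma$ are therefore well defined:
\begin{align*}
\text{internal:}\quad&(\overline v,b)\longmapsto(\overline{va},\,b),\\
\text{call:}\quad&(\overline v,b)\longmapsto(\overline\varepsilon,\,a),\\
\text{return with look-back state $(\overline u,b')$:}\quad&
(\overline v,b)\longmapsto
\bigl(\overline{u\,\langle b\,v\,a\rangle},\,b'\bigr).
\end{align*}
Start in $q_0$. After a prefix $s\,\langle b\,v$ of the input in which the
displayed call is the last one still open, the state is $(\overline v,b)$.
After a prefix $v$ without open calls, it is $(\overline v,b_0)$. This follows
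by induction on the length of the prefix. Indeed, internal and call moves
clearly preserve the assertion. At a return, the look-back state describes
$s$, and the move appends the completed block $\langle b\,v\,a\rangle$ to that
description. Thus a complete word $v$ leads to $(\overline v,b_0)$.

Now define a weighted automaton $\A$ over $\Delta$ with states $Q$. Let
$\iota(q)=\chi(q=q_0)$ and $\kappa(\overline v,b)=f(v)$. For $U\subseteq W$ put
$k_U=\prod_{Z\in U}k_Z$. For $a\in\Delta$, let $\dint(q,a,q')$ be the sum of
$k_U$ over all $U$ for which the internal move on $(a,U)$ takes $q$ to $q'$.
Define $\dcall$ and $\dret$ from the call and return moves in the same way.

Let $w=(a_1\dots a_n,\nu)$, and multiply out the sums in $\|\A\|(w)$. We get
one term for each choice of $U_1,\dots,U_n\subseteq W$ and of a run from $q_0$
that follows the deterministic moves on
$v=((a_1,U_1)\dots(a_n,U_n),\nu)$. Every $v\sim_Ww$ has exactly one such run,
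and it ends in $(\overline v,b_0)$. Consequently
\[
\|\A\|(w)=\sum_{v\sim_Ww}k_{U_1}\cdots k_{U_n}\cdot f(v)=(\Sigma_Wf)(w).
\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:logic}
Every regular series is $\sRE$-definable.
\end{proposition}

\begin{proof}
Given $\A$, let $\Theta$ be the disjoint union of the domains of $\dcall$,
$\dint$ and $\dret$. Each \emph{transition} $\theta\in\Theta$ has a kind (call,
internal or return), a letter, a source state, a target state and a weight
$\delta(\theta)$. Return transitions also have a look-back state. Take set
variables $X_\theta$ for $\theta\in\Theta$, and a classical first-order formula
$\rho$ which says:
\begin{enumerate}[(1)]
\item each position lies in exactly one $X_\theta$, and it has the kind and the
letter of $\theta$;
\item if $i\in X_\theta$ and $i+1\in X_{\theta'}$, then the target of $\theta$
is the source of $\theta'$;
\item if $i\in X_\theta$, $j\in X_{\theta'}$ and $(i,j)\in\nu$, then the source
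of $\theta$ is the look-back state of $\theta'$.
\end{enumerate}
On a non-empty nested word, the markings of the $X_\theta$ that satisfy $\rho$
correspond bijectively to the runs of $\A$.

For $h\colon\Theta\to\K$, let $\widehat h(x)$ be the formula
$\bigvee_{\theta}(x\in X_\theta\wedge h(\theta))$, which lies in $\aU$. Under a
marking that satisfies $\rho$, it evaluates $h$ on the transition taken at $x$.
Let $\iota'(\theta)$ be the initial weight of the source of $\theta$, and
$\kappa'(\theta)$ the final weight of its target. Let $\mathrm{first}(x)$ and
$\mathrm{last}(x)$ be first-order formulae defining the first and the last
position. Consider
\[
\exists(X_\theta)_{\theta\in\Theta}.\Bigl(\rho^+\wedge
\bigl(\exists x.\,\mathrm{first}(x)^+\wedge\widehat{\iota'}(x)\bigr)\wedge
\bigl(\forall x.\,\widehat\delta(x)\bigr)\wedge
\bigl(\exists x.\,\mathrm{last}(x)^+\wedge\widehat{\kappa'}(x)\bigr)\Bigr).
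\]
This sentence belongs to $\sRE$. By~\eqref{eq:unamb}, its value is the sum over
all runs of the product of the initial weight, the transition weights and the
final weight. So it defines $\|\A\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A regular series is $\sRE$-definable by Proposition~\ref{prop:logic}, and hence
definable in each of the larger classes. Conversely, let $S$ be defined by a
sentence $\varphi$ of one of these classes, under the corresponding assumption
on $\K$. Then $\sem{\varphi}$ has a normal form by Proposition~\ref{prop:nf},
and $S$ is regular by Proposition~\ref{prop:aut}.
\end{proof}

\begin{remark}
As in~\cite{Mat}, the translations can be carried out by algorithms. Suppose
that the operations and the equality of $\K$ are computable. The proofs above
yield an algorithm for evaluating $f$ and a bound $N$ on its number of rows. In
Proposition~\ref{prop:aut} it suffices to compare words in contexts over
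$\Gamma$. Starting from $\varepsilon$ and the letters, apply concatenation and
the maps $u\mapsto\langle b\,u\,a\rangle$ for $N$ rounds. The resulting finite
list $L$ meets every class, because once a round adds no class, no later round
does. Every context acts on classes as a composition of maps $u\mapsto vu$,
$u\mapsto uv$ with $v\in L$, and $u\mapsto\langle b\,u\,a\rangle$. Each further
level of composition refines the partition of the classes until it stabilizes,
so compositions of at most $N$ maps separate any two inequivalent words. Hence
the states and moves of $\A$ can be computed.
\end{remark}

\section{Concluding Remarks and Future Work}

The three parts of Theorem~\ref{thm:main} differ only in which monoids may be
used in Lemma~\ref{lem:quant}. If $\K$ is locally finite, we can take
$W=\emptyset$, and the automaton of Proposition~\ref{prop:aut} is then
deterministic, with its output given by the final weights. For the Boolean
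semiring this recovers both the logical characterization and the
determinization theorem of~\cite{AM} for the nested words considered here.
Mathissen's applications to algebraic formal power series involve further
arguments, which we have not revisited.

Contexts entered Section~\ref{sec:index} only through two facts: atoms have
finite index, and a marking of $sut$ splits into a marking of $u$ and a marking
of $(s,t)$. This suggests trying the same proof on other finite structures with
a Myhill--Nerode theorem. For the infinite nested words of~\cite{DD} an
additional idea seems necessary, since sums over markings become infinite and
the last state of a run is no longer available.

\end{document}
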